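# Delay-Induced Resonance in the Overdamped Duffing Oscillator: Proof, Sharp Cutoff and Secondary Peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delay-induced resonance is the large response of a time-delayed oscillator to a weak forcing whose frequency matches the one generated by the delay. In the overdamped Duffing oscillator it has been observed numerically at particular parameter values. We prove it for every feedback amplitude $\gamma<-1$, without assuming closeness to the Hopf bifurcation. There is a sharp cutoff $\omega^*$: some delay gives a stable response of order one, with the period of an arbitrarily weak forcing, if and only if the forcing frequency is at most $\omega^*$. We also derive the asymptotic positions and heights of the secondary peaks. For large delays, we show that the conjugate enhancement needs no minimum forcing amplitude. The main tool is a sign rule: wherever the period does not decrease along the Hopf branch, the orbit is hyperbolic and stable.

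## 1. Introduction

A weak periodic signal can be amplified by a nonlinear system with the help of noise, of a fast second forcing, or of a time-delay. We study the last mechanism in the overdamped Duffing oscillator

$$\dot x-x+x^3-\gamma x(t-\tau)=g\cos\Omega t,\qquad \gamma<-1. \tag{1}$$

For $g=0$ this is the El Niño model of Suarez & Schopf [1988]. Its only equilibrium loses stability at $\tau_c=\arccos(-1/\gamma)/\sqrt{\gamma^2-1}$. The response to the forcing is measured by

$$Q(\Omega)=\limsup_{T\to\infty}\Big|\frac2T\int_0^Tx(t)e^{-i\Omega t}\,dt\Big|.$$

Yang et al. [2015] proposed the delay as an enhancer of weak signals. Cantisán et al. [2020] integrated Eq. (1) at $\gamma=-3$ and found a peak of $Q$ when $\Omega$ equals the natural frequency $\omega_n$ induced by the delay. They also found weaker peaks at delays spaced by $2\pi/\Omega$, which they attributed to harmonics. Finally, they described a conjugate effect, in which the forcing enlarges the amplitude $A_n$ of the delay-induced oscillation, under the restriction $g>A_n$. Later numerical work extended the phenomenon to damped and coupled oscillators [Cantisán et al., 2021; Coccolo & Sanjuán, 2023].

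To our knowledge these observations have not been proved. Phase locking theory [Malkin, 1956; Kotani et al., 2012; Novičenko & Pyragas, 2012] assumes a hyperbolic stable cycle of the right frequency, whose phase response contains that frequency. The theory of monotone feedback [Mallet-Paret & Sell, 1996a,b; López-Nieto, 2025] organizes the periodic orbits into branches. It allows folds, however, so a given frequency might be carried only by unstable orbits. Unstable slow cycles do appear in this model for $-1<\gamma<0$ [Anikushin & Romanov, 2023]. The uniqueness theorems of Cao [1996] and Krisztin & Walther [2001] place the nonlinearity in the delayed term and do not apply here.

In this paper we close this gap for every $\gamma<-1$. The natural frequencies fill an interval $(0,\omega^*]$, and each belongs to a hyperbolic stable orbit (Theorem 1). The main resonance occurs exactly for $\Omega$ in this interval (Theorem 2). The secondary peaks lie at $\tau=j\pi/\Omega-\delta+o(1)$, with $j$ odd, and decay like $1/j$ (Theorem 3). For large delays the conjugate enhancement holds for arbitrarily small $g$ (Theorem 4).

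Section 2.1 contains the bifurcation analysis of the unforced oscillator. Section 2.2 treats the resonance, first through the effect of the time-delay and then through the effect of the forcing. Conclusions are given in Sec. 3.

## 2. Overdamped and time-delayed Duffing oscillator

Put $k=-\gamma$. The substitution $x(t)=\sqrt k\,u(kt)$ turns Eq. (1) into

$$u'=h(u)-u(t-r)+\varepsilon\cos\nu t,\qquad h(u)=\alpha u-u^3, \tag{2}$$

with $\alpha=1/k\in(0,1)$, $r=k\tau$, $\nu=\Omega/k$ and $\varepsilon=gk^{-3/2}$. Theorems are stated for Eq. (1), and proofs use Eq. (2). We write $b=\sqrt{1+\alpha}$.

We use four known results. The first and third concern Eq. (2) with $\varepsilon=0$.

**(K1)** [Mallet-Paret & Sell, 1996b]. A nonconstant periodic solution $p$, of minimal period $2H$, has one maximum and one minimum per period and is strictly monotone between them. If it changes sign, then $p(t+H)=-p(t)$. Every bounded recurrent solution is an equilibrium or is periodic.

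**(K2)** [Mallet-Paret & Sell, 1996a; Mallet-Paret & Nussbaum, 2013, Theorem 5.1]. For $y'=a(t)y-y(t-r)$ with $a$ periodic, the Floquet multipliers, ordered by modulus with multiplicity, satisfy $|\lambda_2|>|\lambda_3|$. The nonzero solutions in the two-dimensional real Floquet space $E$ of $\lambda_1,\lambda_2$ have simple zeros more than $r$ apart. No periodic solution outside $E$ has its zeros more than $r$ apart.

**(K3)** [López-Nieto, 2025, Theorems 2.1, 2.2 and 2.4]. Suppose the curves $(p(t),p(t-r))$ of two nonconstant periodic solutions meet, possibly for different delays. Then the solutions are time translates of each other, and the delays differ by a multiple of the period.

**(K4)** [Mallet-Paret, 1999, Theorem 2.1, with time rescaled by $\sigma$]. There is at most one $\sigma>0$ for which $\varphi'=h(\varphi)+\varphi(t+\sigma)$ has a nondecreasing solution with $\varphi(\pm\infty)=\pm b$. This solution is unique up to translation, and $\varphi'>0$.

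Result (K3) serves only to exclude orbits outside the Hopf branch. None of our existence statements depends on it.

### 2.1. Bifurcation analysis

Let $\varepsilon=0$. Over a periodic solution the mean of $(1-\alpha)p+p^3$ is zero. Hence a nonconstant periodic solution changes sign and is *antiperiodic*: $p(t+H)=-p(t)$. We call it *slow* if $H>r$, and its frequency is then a *natural frequency*.

We normalize a slow orbit so that $p>0$ on $(0,H)$, with maximum $A$ at $t=m$. By (K1) and (K2), $p'>0$ on $(m-H,m)$ and $p'<0$ on $(m,m+H)$. Set

$$\sigma=H-r,\qquad \omega=\pi/H,\qquad \theta=\omega r\in(0,\pi),$$

so that $p(t-r)=-p(t+\sigma)$. Every slow orbit satisfies

$$A<b,\qquad |p'|\le2A,\qquad \omega<\sin\theta,\qquad r>1,\qquad \sigma>1. \tag{3}$$

Indeed, $A^3-\alpha A=-p(m-r)<A$. This gives the first bound, hence $|h(p)|\le|p|$ and the second bound. Multiplying the equation by $p'$ and integrating gives $\omega\sum j^2|c_j|^2=\sum j|c_j|^2\sin j\theta$, where $c_j$ are the Fourier coefficients of $p$. The third bound follows because $|\sin j\theta|<j\sin\theta$ for $j>1$ and $p$ is not a pure sinusoid. The last two follow from $\sin\theta<\min(\theta,\pi-\theta)$.

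We first need some information on the waveform.

**Lemma 1.** *Let $s\in(0,m]$ or $m+r<s<H$. Then $\xi=p'/p^3$ satisfies $\xi>\xi(s)$ on $(0,s)$ and $\xi<\xi(s)$ on $(s,H)$.*

*Proof.* On $(0,H)$ put $\rho=p'/p$ and $S=p(t-r)/p(t)$, so that $\rho=\alpha-p^2-S$.

*The rising part.* Since $\xi<0$ on $(m,H)$, it suffices to show that $\rho$ is nonincreasing on $(0,m]$. Suppose it is not. Near $t=0$ the function $\rho$ decreases from $+\infty$, and $\rho(m)=0$. So $\rho(t_1)-\rho(t_0)$ has a positive maximum over $t_0<t_1$ at a pair of interior critical points. At a critical point $S'=-2pp'<0$. There are three cases.

- If $t-r>0$, then $S>0$, and $S'<0$ means $\rho(t-r)<\rho(t)$.
- If $m-H\le t-r\le0$, then $p(t-r)\le0\le p'(t-r)$. This gives $S'\ge0$, which is impossible.
- If $t-r<m-H$, then $t+\sigma<m$ and $S<-1$, and $S'<0$ means $\rho(t+\sigma)>\rho(t)$.

Maximality excludes the first case at $t_0$ and the third at $t_1$. Hence $S(t_0)<0<S(t_1)$, and

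$$\rho(t_1)<\alpha-p(t_1)^2<\alpha-p(t_0)^2<\rho(t_0),$$

a contradiction.

*The falling part.* Assume $m+r<H$. Put $z=-\rho$ and $U=(S-\alpha)/p$. Then

$$\xi=-1-\frac Up,\qquad \Big(\frac1p\Big)'=p+U,\qquad U'=\frac{S'+z(S-\alpha)}{p}.$$

We have $U<0$ on $(0,m]$ and $U(m+r)>0$. At any point of $(m,m+r]$ where $U\ge0$, we have $S'>0$ and so $U'>0$. Thus $U$ has a single zero $t_*$ in $(0,m+r]$, and $U'>0$ on $[t_*,m+r]$. It remains to prove $U'>0$ on $(m+r,H)$, for then $\xi>-1$ before $t_*$ and $\xi$ decreases strictly after $t_*$.

Let $t$ be the first zero of $U'$ in $(m+r,H)$. Write

$$w=p(t-r),\qquad S=S(t)>1,\qquad c=S(t-r)-\alpha.$$

Since $S'=S\,[z(t)-z(t-r)]$, the equation $U'(t)=0$ reads $z(t-r)=(2-\alpha/S)z(t)$. Using $\alpha<1$, we get

$$w^2+c\ \ge\ \Big(2-\frac1S\Big)\Big(\frac{w^2}{S^2}+S-1\Big). \tag{4}$$

On $[t-r,t]$ we have $w/S\le p\le w$. The function $1/p$ increases on this interval, whose length exceeds one, by the amount $(S-1)/w$.

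If $c\ge0$, then $U\ge U(t-r)=c/w$ on $[t-r,t]$. Integrating $(1/p)'=p+U$ gives $c\le S-1-w^2/S$. With (4) this yields

$$w^2(S^3-S^2-2S+1)\ge S^2(S-1)^2 .$$

Since $w^2<2$, this contradicts the identity

$$S^2(S-1)^2-2(S^3-S^2-2S+1)=(S-2)^2(S^2-1)+2>0.$$

If $c<0$, then $p(t-2r)=(\alpha+c)w<w$, and by unimodality $p\ge(\alpha+c)w$ on $[t-2r,t-r]$. Hence $U\ge cw/p^2\ge cS^2/w$ on $[t-r,t]$. Integration now gives $cS^2\le S-1-w^2/S$. With (4) this yields

$$w^2(S^2-2)\ge(S-1)^2(2S+1).$$

Since $w^2<2$, we obtain $2S^3-5S^2+5<0$. But the minimum of this cubic for $S\ge1$ is $10/27$. ∎

We now linearize about $p$. With $a=\alpha-3p^2$, let

$$Ly=y'-ay+y(t-r),\qquad L^*\psi=-\psi'-a\psi+\psi(t+r).$$

On antiperiodic functions $L$ is Fredholm of index zero, and $Lp'=0$. So $L^*\psi=0$ has a nonzero antiperiodic solution. Define

$$Z_0=\int_0^H\psi p'\,dt,\qquad Z_1=\int_0^H\psi(t)p'(t+\sigma)\,dt,\qquad N=Z_0+rZ_1 .$$

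For a solution of $Ly=0$, differentiation shows that the usual pairing

$$\ell(y)=\psi(t)y(t)-\int_t^{t+r}\psi(v)y(v-r)\,dv \tag{5}$$

does not depend on $t$. Averaging over $t$ gives $\ell(p')=N/H$. Antiperiodicity supplies a second conserved quantity, obtained in the same way:

$$\psi(t)p'(t)-\int_{t-\sigma}^t\psi(v)p'(v+\sigma)\,dv=\frac{Z_0-\sigma Z_1}{H}. \tag{6}$$

**Lemma 2 (sign rule).** *The antiperiodic kernels of $L$ and $L^*$ are one-dimensional, and $\psi(0)\neq0$. Normalize $\psi(0)>0$ and $\int_0^H|\psi|=1$. Then $\psi$ has exactly one zero $s$ in $(0,H)$, and*

$$Z_1\ge0\quad\Longrightarrow\quad Z_0>0\ \text{ and }\ N>0 .$$

*Proof.* By (K2), $p'\in E$. The time-reversed adjoint equation has the form in (K2) and the same multipliers. So the zeros of $\psi$ are simple and more than $r$ apart.

The number of zeros in $[m,m+H)$ is odd. Suppose there were three consecutive ones, $s_1<s_2<s_3$. Then $p'<0$ on $[s_i-r,s_i]$ for $i=2,3$. Evaluating $\ell(p')$ at $s_2$ and at $s_3$ would give opposite signs. Hence $\psi$ has one zero per half period.

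A direct computation gives $Lp=2p^3$, and therefore

$$\int_0^H\psi p^3\,dt=0. \tag{7}$$

If $\psi(0)=0$, the integrand would have one sign. So $\psi(0)\ne0$ for every nonzero element of the adjoint kernel, which is therefore one-dimensional. The same holds for the kernel of $L$.

If $s\le m$ or $s>m+r$, Lemma 1 and (7) give

$$Z_0=\int_0^H\psi p^3\,[\xi-\xi(s)]\,dt>0 .$$

If $m<s\le m+r$, evaluate (6) at $t=s$. We have $\psi>0$ on $(s-\sigma,s)$, and $p'<0$ on $(s,s+\sigma)\subset(m,m+H)$. Hence $Z_0>\sigma Z_1$. In both cases $Z_1\ge0$ implies $Z_0>0$, and then $N>0$. ∎

The next result turns the sign rule into a stability criterion.

**Lemma 3.** *The orbits born at $\tau_c$ lie on a $C^1$ curve $\mathcal B$ of slow orbits, parametrized by $\zeta\in(0,\infty)$, with $H\to\infty$ as $\zeta\to\infty$. The vector $(dr/d\zeta,\,dH/d\zeta)$ is a positive multiple of $(N,HZ_1)$. Wherever $N>0$, and in particular wherever $dH/d\zeta\ge0$, the orbit is hyperbolic and stable.*

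*Proof.* *The curve.* Write $p(t)=q(t/H)$, where $q(t+1)=-q(t)$ and $q(0)=0$. The equation is a $C^1$ map of $(q,H,r)\in C^1\times\mathbb R^2$ into $C^0$. Its linearization is

$$Ly-\frac{\delta H}{H}\,[p'-rp'(t-r)]-\delta r\,p'(t-r).$$

Pairing with $\psi$ gives $Z_1\,\delta r-N\,\delta H/H$. By Lemma 2, $(N,Z_1)\ne(0,0)$, so the linearization is onto. The slow orbits thus form a one-dimensional manifold, with a continuous nonvanishing tangent field whose $(r,H)$ components are $(N,HZ_1)$.

By (3), any sequence of slow orbits with $H$ bounded has a subsequence converging to a slow orbit or to zero. In the second case $p/A$ converges to a solution of the linearization at zero, with nonzero first harmonic. This forces the Hopf values

$$\theta=\theta_0:=\arccos\alpha,\qquad \omega=\sin\theta_0,\qquad r=r_c:=\theta_0/\sin\theta_0 .$$

At this point the critical roots are simple and cross transversally to the right, so the small orbits form a single arc. The other end of the component $\mathcal B$ containing this arc must therefore have $H\to\infty$.

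On the small arc, the first harmonic of the equation gives

$$\cos\theta=\alpha-\tfrac34A^2+O(A^4),\qquad \omega=\sin\theta+O(A^4).$$

Thus $r>r_c$ and $\omega>\sin\theta_0$, and the bifurcation is supercritical. By (7), $\psi$ tends to a positive multiple of $\cos\omega t$. So $N/A$ tends to a positive multiple of $1-\theta_0\cot\theta_0>0$. The tangent field therefore points away from the Hopf point.

*Stability.* The map $My=-y(\cdot+H)$ acts invertibly on $E$, with eigenvalues $1$ and $\mu$. By the gap in (K2), $E$ and $M$ depend continuously on $\zeta$. Hence $\mu>0$ on $\mathcal B$, since $\mu\to1$ at the Hopf point.

By Lemma 2, $M-I$ has rank one, with kernel spanned by $p'$. The functional $\ell$ satisfies $\ell M=\ell$. It is nonzero on $E$, as one sees by evaluating (5) at $t=s$ on a nonzero $y\in E$ with $y(s)=0$. The adjugate of the $2\times2$ matrix $M-I$ is therefore $\kappa\,p'\otimes\ell$, with $\kappa$ continuous and never zero. Taking traces,

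$$\mu-1=\kappa N/H .$$

Near the Hopf point $\mu<1$ and $N>0$, so $\kappa<0$ on all of $\mathcal B$. Consequently $N>0$ implies $0<\mu<1$. By (K2), all remaining multipliers are smaller in modulus. ∎

For long periods the orbit becomes a square wave. The use of a transition layer equation to describe such a limit goes back to Mallet-Paret & Nussbaum [1986].

**Lemma 4.** *Along any sequence of slow orbits with $H\to\infty$, we have $\sigma\to\sigma_*\ge1$ and $p\to\varphi$ locally uniformly. Here $(\sigma_*,\varphi)$ is the front in (K4), with $\varphi(0)=0$. Restricted to $(-H/2,H/2)$, the functions $p'$ and $\psi$ converge in $L^1(\mathbb R)$ to $\varphi'$ and to a positive function $\psi_*$ independent of the sequence. Both limits are integrable against $e^{\lambda|t|}$ for some $\lambda>0$. Finally, with $a_*=\alpha-3\varphi^2$, a bounded solution of $y'=a_*y+y(t+\sigma_*)$ that has a zero vanishes identically.*

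*Proof.* *Step 1: $r\to\infty$.* Otherwise a subsequence of $p(m+t)/A$ converges to a bounded solution of $y'=\alpha y-A_\infty^2y^3-y(t-r_\infty)$. Here $r_\infty\ge1$, $y(0)=1$, and $y$ is nonincreasing for $t\ge0$. Its limit is the equilibrium $0$. By backward uniqueness, $y>0$ for $t\ge0$. Then $q=e^{-\alpha t}y$ eventually satisfies $q'(t)\le-e^{-\alpha}q(t-1)$. This inequality has no eventually positive solution, because $e^{-\alpha}>1/e$ [Győri & Ladas, 1991, Chap. 2].

*Step 2: $\sigma$ is bounded.* Take $r$ large. On $(0,r)$ we have $p'=h(p)+p(t+\sigma)>h(p)$. So, until time $r$, $p$ never falls below the smaller of $\sqrt\alpha$ and any earlier value. We claim that

$$p(5/4)\ge\min(\sqrt\alpha,\,A/40). \tag{8}$$

If $p(5/4)<\sqrt\alpha$, then $p'\ge p(t+\sigma)$ on $[0,5/4]$. Note also that $p\ge A/2$ within distance $1/4$ of $m$. There are three cases.

- If $m\ge\sigma+1$, then $p(1)\ge\int_\sigma^{\sigma+1}p\ge p(\sigma)>p(1)$, which is absurd.
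- If $\sigma\le m<\sigma+1$, then $p(5/4)\ge\int_m^{m+1/4}p\ge A/8$.
- If $m<\sigma$, then $p(m+r)>0$. Integrating $p'\le p-p(t-r)$ over $[m+r-\frac14,m+r]$ gives $p\ge A/10$ on $[m,m+r-\frac14]$. Hence $p'\le-(1-\alpha)A/10$ on $[m+r,\min(H,m+2r-\frac14)]$, which forces $\sigma\le m+10/(1-\alpha)$. So $p\ge A/10$ on $[\sigma,\sigma+\frac14]$, and $p(5/4)\ge A/40$.

This proves (8). Put $l=\sqrt{\alpha/3}$. On $(0,r)$ we have $p'>2\alpha p/3$ while $p\le l$. Since $p\le A$, (8) gives $p\ge l$ on $[t_1,r]$, where $t_1=\frac54+\frac3{2\alpha}\log40$. Because $h\le2l/3$ on $[0,\infty)$, it follows that $p'\le-l/3$ on $[r+t_1,\min(2r,H)]$. Thus $\sigma\le t_1+3b/l$.

*Step 3: the front.* Along a subsequence, $\sigma\to\sigma_*$ and $p\to\varphi$, where $\varphi'=h(\varphi)+\varphi(t+\sigma_*)$. We have $\varphi\ge l$ for $t\ge t_1$ and $\varphi\le-l$ for $t\le-\sigma_*$. The function $\varphi$ has at most one turning point on each side of zero. Its limits at $\pm\infty$ are therefore equilibria, equal to $\pm b$. Since $|\varphi|\le b$, it is nondecreasing. Now (K4) identifies the limit.

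*Step 4: localization.* Let $d(t)$ be the distance from $t$ to $H\mathbb Z$. By Step 3 and unimodality, there is a fixed $T$ such that $a\le-2$ wherever $d\ge T$. The adjoint equation gives $-|\psi|'\le a|\psi|+|\psi(t-\sigma)|$. Multiplying by $e^{\lambda d}$ and integrating, we obtain

$$0\le\int_0^H(a+\lambda+e^{\lambda\sigma})\,e^{\lambda d}|\psi|\,dt .$$

Choose $\lambda>0$ with $\lambda+e^{\lambda\sigma}\le3/2$. Then $\int_0^He^{\lambda d}|\psi|$ is uniformly bounded. The same argument applies to $p'$.

The adjoint equation bounds the total variation of $\psi$ on $[0,H]$, and hence its $C^1$ norm. So subsequences of $\psi$ converge in $L^1$ to nonzero solutions of $-\chi'=a_*\chi+\chi(t-\sigma_*)$.

*Step 5: positivity.* For an integrable solution $\chi$ of this equation and a bounded solution $y$ of the equation in the statement, put

$$B(t)=|\chi(t)y(t)|-\int_{t-\sigma_*}^t|\chi(v)\,y(v+\sigma_*)|\,dv .$$

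Then $B(\pm\infty)=0$. For $y=\varphi'$ we have

$$B'=\varphi'\,\big[\,|\chi|'+a_*|\chi|+|\chi(t-\sigma_*)|\,\big]\ge0,$$

so $B\equiv0$. A zero of $\chi$ then makes $\chi$ vanish on an interval of length $\sigma_*$, and hence everywhere. The integrable solutions thus form a line, spanned by a positive $\psi_*$ of integral one. Since $\psi(0)>0$, the limit of $\psi$ is $\psi_*$.

For $\chi=\psi_*$ and any bounded $y$, one finds $B'\le0$. The same reasoning gives the last assertion. ∎

**Theorem 1.** *For every $\gamma<-1$ there is a number $\omega^*$, with $\sqrt{\gamma^2-1}<\omega^*<|\gamma|$, such that the following hold.*

*(a) As $\tau$ varies, the natural frequencies fill exactly $(0,\omega^*]$. Each of them is the frequency of a hyperbolic stable slow orbit.*

*(b) A hyperbolic stable slow orbit exists for almost every $\tau>\tau_c$.*

*(c) For all large $\tau$ the slow orbit is unique, hyperbolic and stable, and its frequency decreases strictly with $\tau$.*

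*Proof.* By Lemmas 3 and 4, the amplitudes on $\mathcal B$ fill $(0,b)$. The curve $(p(t),p(t-r))$ of an orbit of amplitude $A$ contains the point $(A,h(A))$. By (3) and (K3), every slow orbit therefore belongs to $\mathcal B$.

The function $H$ initially falls below its Hopf value, and it tends to infinity. It thus has a minimum $H_*$, and we set $\omega^*=k\pi/H_*$. The bounds on $\omega^*$ follow from $\sin\theta_0<\pi/H_*<1$.

Given $H_0\ge H_*$, take the last $\zeta$ with $H(\zeta)=H_0$. There $dH/d\zeta\ge0$, and Lemma 3 gives (a).

For (b), note that $r$ runs from $r_c$ to infinity. By Sard's theorem, almost every value is regular. At the last crossing of such a value, $dr/d\zeta>0$, so $N>0$.

For (c), Lemma 4 gives $Z_1\to\int\psi_*(t)\varphi'(t+\sigma_*)\,dt>0$. So both $H$ and $r$ eventually increase strictly along $\mathcal B$, and $N>0$ there. ∎

### 2.2. Delay-induced resonance

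We call the pair $(\tau,\Omega)$ *resonant of order $j$* if, for every sufficiently small $g>0$, Eq. (1) has an exponentially stable solution of minimal period $2\pi j/\Omega$, and these solutions satisfy $\liminf_{g\to0}Q(\Omega)>0$. The gain $Q/g$ is then unbounded as $g\to0$.

The following lemma is Malkin's classical locking argument, written for our equation.

**Lemma 5.** *Let $p\in\mathcal B$ have $N>0$, and let $\nu=j\pi/H$ with $j$ odd. Suppose that $\int_0^H\psi e^{i\nu t}dt\ne0$. Then there is $\eta_0>0$ such that, for small $\varepsilon>0$ and $|\eta|\le\eta_0$, Eq. (2) with delay $r+\varepsilon\eta$ has an exponentially stable solution of minimal period $2H$ within $O(\varepsilon)$ of a translate of $p$.*

*Proof.* Shift the forcing to $f=\cos\nu(t-\vartheta)$. Seek $u=p+\varepsilon y$, with $y$ of period $2H$ and $y(0)=0$. After division by $\varepsilon$, the equation at $\varepsilon=0$ is

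$$Ly=f+\eta\,p'(t-r). \tag{9}$$

By hyperbolicity, the $2H$-periodic kernel and cokernel of $L$ are spanned by $p'$ and $\psi$. So (9) is solvable exactly when

$$\int_0^H\psi\cos\nu(t-\vartheta)\,dt=\eta Z_1 .$$

The left side is a nonzero sinusoid in $\vartheta$. For small $|\eta|$ there is a root at which

$$J:=\int_0^H\psi\sin\nu(t-\vartheta)\,dt<0 .$$

Since $J\neq0$, the derivative of (9) with respect to $(y,\vartheta)$ is invertible. The implicit function theorem gives the solution $u$.

All its multipliers stay inside the unit circle, except possibly one, $e^{2H\lambda}$, with $\lambda$ real and small. Write $\tilde r=r+\varepsilon\eta$. The operator

$$v\mapsto v'+\lambda v-h'(u)v+e^{-\lambda\tilde r}v(t-\tilde r)$$

has a periodic adjoint null function that tends to $\psi$. Applied to $u'$, the operator gives

$$-\varepsilon\nu\sin\nu(t-\vartheta)+\lambda u'+(e^{-\lambda\tilde r}-1)\,u'(t-\tilde r).$$

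Pairing the two yields $\lambda\,[N+o(1)]=\varepsilon\nu\,[J+o(1)]$. Hence $\lambda<0$. ∎

#### 2.2.1. Effect of the time-delay

Here the forcing frequency is given and we tune the delay. We write $A_n$ for the amplitude of the first harmonic of the unforced orbit.

**Theorem 2.** *Let $\gamma<-1$.*

*(a) A delay $\tau$ making $(\tau,\Omega)$ resonant of order one exists if and only if $0<\Omega\le\omega^*$. It can be chosen so that $\Omega$ is the frequency of a hyperbolic stable slow orbit. Then $Q(\Omega)=A_n+O(g)$ with $A_n>0$, and this response persists for all delays within $cg$ of $\tau$, for some $c>0$.*

*(b) If $(\tau,\Omega)$ is resonant of any order, then $\Omega$ is an odd multiple of a natural frequency at that delay. For order one, $\Omega$ is itself a natural frequency, and*

$$\arcsin\frac{\Omega}{|\gamma|}<\Omega\tau<\pi-\arcsin\frac{\Omega}{|\gamma|}. \tag{10}$$

*(c) Suppose that $\Omega$ is not an odd multiple of the frequency of any unforced periodic solution at the delay $\tau$, slow or not. Then $Q(\Omega)\to0$ as $g\to0$, uniformly over all solutions.*

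*Proof.* (a) Take the orbit of frequency $\Omega$ from Theorem 1(a), so that $\nu=\omega$. On $(0,H)$ we have $\psi(t)\sin\omega(s-t)\ge0$ and $p(t)\sin\omega t>0$. Hence neither $\psi$ nor $p$ has a vanishing first harmonic, and Lemma 5 applies. Necessity follows from (b) and Theorem 1(a).

(b) At a maximum of $|u|$ we have $|u|^3\le(1+\alpha)|u|+\varepsilon$. So a subsequence of the stable solutions converges, as $\varepsilon\to0$, to an unforced periodic solution $p$ with a nonzero Fourier coefficient at $\nu$. By antiperiodicity, $\nu$ is an odd multiple of the frequency of $p$. For order one, $p$ also has period $2\pi/\nu$, so the two frequencies agree.

By continuity, $p$ has no multiplier outside the unit circle. The gap in (K2) then forces $p'\in E$, so $H>r$ and $p$ is slow. Inequality (10) is the bound $\omega<\sin\theta$ in (3).

(c) For $\varepsilon\le1$, the cubic term drives all solution segments $u_t$ into a fixed compact set. Suppose $Q$ stays above a positive constant along solutions with $\varepsilon\to0$. Take limits of time averages along $(u_t,\ \phi=\nu t\bmod2\pi)$, and then let $\varepsilon\to0$. This gives an invariant probability measure for the product of the unforced semiflow and the rotation, for which $u(0)e^{-i\phi}$ has nonzero mean.

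Some ergodic component also has nonzero mean. By Poincaré recurrence and (K1), its typical point lies over an equilibrium or a periodic orbit. By Birkhoff's theorem, that solution has a nonzero Fourier coefficient at $\nu$. So $\nu$ is one of its odd harmonics, a contradiction. ∎

We next locate the secondary peaks.

**Theorem 3.** *For every $\gamma<-1$ there are a constant $\delta\ge1/|\gamma|$, a continuous function $F$ with $F(0)=1$, and a set $\mathcal E\subset(0,\infty)$ with no finite accumulation point, with the following property. If $\Omega\notin\mathcal E$, then $F(\Omega)>0$, and for every large odd $j$ there is a delay $\tau_j$ that is resonant of order $j$. As $j\to\infty$,*

$$\tau_j=\frac{j\pi}{\Omega}-\delta+o(1),\qquad \lim_{g\to0}Q(\Omega)=\frac{4\sqrt{1+|\gamma|}}{\pi j}\,\big[F(\Omega)+o(1)\big]. \tag{11}$$

*If $\Omega$ is small enough, every odd order $j\ge1$ occurs.*

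*Proof.* Take the stable orbit with $H=j\pi/\nu$ given by Theorem 1(a). Its delay is $r=j\pi/\nu-\sigma$. Integration by parts shows that its amplitude at frequency $\nu$ is

$$\frac2{j\pi}\Big|\int_{-H/2}^{H/2}p'e^{-i\nu t}\,dt\Big| .$$

By Lemma 4, this integral and the corresponding one for $\psi$ converge to the Fourier transforms $\widehat{\varphi'}(\nu)$ and $\widehat{\psi_*}(\nu)$ as $H\to\infty$, uniformly in $\nu$. Both transforms are analytic in a strip, and their values at $\nu=0$ are $2b$ and $1$.

Let $\mathcal E$ consist of the $\Omega>0$ for which either transform vanishes at $\Omega/k$. Put

$$\delta=\sigma_*/k,\qquad F(\Omega)=|\widehat{\varphi'}(\Omega/k)|/(2b).$$

For $\Omega\notin\mathcal E$ and large $j$, Lemma 5 applies. Returning to the original variables gives (11). If $\nu$ is small, then $H\ge\pi/\nu$ is large for every $j$, and both transforms are bounded away from zero. This proves the last assertion. ∎

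These results can be compared with the published values for $\gamma=-3$ and $\Omega=1$. Cantisán et al. [2020] report peaks at $\tau=2.73,\ 9,\ 15.3$ and $21.6$. The first lies just below the upper bound $\pi-\arcsin(1/3)\approx2.80$ in (10). For $j=1,3,5,7$, the differences $j\pi-\tau_j$ are $0.41,\ 0.42,\ 0.41$ and $0.39$. This is consistent with (11) and with $\delta\ge1/3$.

#### 2.2.2. Effect of the forcing

We now fix the delay and tune the forcing. The enhancement criterion of Cantisán et al. [2020] is $Q(\omega_n)>A_n$.

**Theorem 4.** *Let $\gamma<-1$. For almost every $\tau>\tau_c$ there is a natural frequency $\omega_n$ such that $(\tau,\omega_n)$ is resonant of order one. The same holds for every large $\tau$, and the stable response then satisfies*

$$Q(\omega_n)=A_n+\beta(\tau)\,g+o(g)\quad(g\to0),\qquad \lim_{\tau\to\infty}\beta(\tau)=\frac1{2(1+|\gamma|)} .$$

*In particular, for large $\tau$ the enhancement $Q(\omega_n)>A_n$ holds for all sufficiently small $g>0$.*

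*Proof.* Resonance follows from Theorem 1(b,c) and the proof of Theorem 2(a). Take $\eta=0$ and $\nu=\pi/H$ in Lemma 5. Then $u=p+\varepsilon y+o(\varepsilon)$, where $Ly=f$ and $y(0)=0$. The function $y$ is antiperiodic, because $y+y(\cdot+H)$ is both $H$-periodic and a multiple of $p'$.

Let $H\to\infty$. By Lemma 4, $\int_0^H\psi e^{i\nu t}dt\to1$. The solvability condition and $J<0$ then give $f=\sin\nu t+o(1)$ uniformly.

We claim that $y$ stays uniformly bounded. At a maximum of $|y|$ we have $|a|\,|y|\le|y|+1$. If this point lies where $a\le-2$, then $\max|y|\le1$. So if $\max|y|\to\infty$, the maximum is attained in $[-T,T]$. A subsequence of $y/\max|y|$ then converges to a nonzero bounded solution of the limit equation that vanishes at $0$. Lemma 4 excludes this.

On $(0,H)$ we have $p\to b$ in the mean. Consequently the first harmonic of $p$ is $(4b/\pi)\sin\nu t+o(1)$. Also, in the mean,

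$$L^*\sin\nu t=-\nu\cos\nu t-a\sin\nu t-\sin\nu(t-\sigma)=(2+2\alpha)\sin\nu t+o(1).$$

Pairing $Ly=f$ with $\sin\nu t$ gives

$$\frac2H\int_0^Hy\sin\nu t\,dt\to\frac1{2+2\alpha}.$$

Up to $o(1)$, the left side is the derivative with respect to $\varepsilon$ of the amplitude of the first harmonic of $u$. In the original variables this derivative is divided by $k$, which gives the limit $1/(2k+2)$. ∎

## 3. Discussion and conclusions

We have proved that delay-induced resonance occurs in the overdamped Duffing oscillator for every feedback amplitude $\gamma<-1$. The main resonance is available exactly for forcing frequencies up to a cutoff $\omega^*$, which lies strictly between the Hopf frequency $\sqrt{\gamma^2-1}$ and $|\gamma|$. The response is exponentially stable and keeps a finite amplitude as the forcing tends to zero.

The secondary peaks come from odd harmonics only. Their observed spacing $2\pi/\Omega$ is an asymptotic consequence of the square-wave limit, which also gives their offset and their $1/j$ decay. For the conjugate effect at large delays, the restriction $g>A_n$ is unnecessary.

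The step that makes these results global is the sign rule of Lemma 2. It provides a hyperbolic stable orbit at every attainable frequency without requiring the orbit to be unique.

Several questions remain open. We have not excluded folds at intermediate delays, on parts of the branch where the period decreases. This is why Theorem 4 is stated for almost every delay. We do not know whether $\mathcal E$ is empty, or whether every low odd order occurs at every admissible frequency. Strong forcing, the separate resonance mechanism below $\tau_c$, and the underdamped oscillator are not treated here.

## References

Anikushin, M. & Romanov, A. [2023] "Hidden and unstable periodic orbits as a result of homoclinic bifurcations in the Suarez–Schopf delayed oscillator and the irregularity of ENSO," *Physica D* **445**; arXiv:2102.11711.

Cantisán, J., Coccolo, M., Seoane, J. M. & Sanjuán, M. A. F. [2020] "Delay-induced resonance in the time-delayed Duffing oscillator," *Int. J. Bifurcation and Chaos* **30**; arXiv:1909.11357.

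Cantisán, J. et al. [2021] "Delay-induced resonance suppresses damping-induced unpredictability," *Phil. Trans. R. Soc. A* **379**; arXiv:2009.11760.

Cao, Y. [1996] "Uniqueness of periodic solution for differential delay equations," *J. Diff. Eqs.* **128**, 46–57.

Coccolo, M. & Sanjuán, M. A. F. [2023] "Nonlinear delayed forcing drives a non-delayed Duffing oscillator," arXiv:2309.07512.

Győri, I. & Ladas, G. [1991] *Oscillation Theory of Delay Differential Equations* (Oxford University Press).

Kotani, K., Yamaguchi, I., Ogawa, Y., Jimbo, Y., Nakao, H. & Ermentrout, G. B. [2012] "Adjoint method provides phase response functions for delay-induced oscillations," *Phys. Rev. Lett.* **109**, 044101.

Krisztin, T. & Walther, H.-O. [2001] "Unique periodic orbits for delayed positive feedback and the global attractor," *J. Dyn. Diff. Eqs.* **13**, 1–57.

López-Nieto, A. [2025] "Periodicity in delayed self-regulation is a predator-prey process," arXiv:2506.07660.

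Malkin, I. G. [1956] *Some Problems in the Theory of Nonlinear Oscillations* (Gostekhizdat, Moscow).

Mallet-Paret, J. [1999] "The global structure of traveling waves in spatially discrete dynamical systems," *J. Dyn. Diff. Eqs.* **11**, 49–127.

Mallet-Paret, J. & Nussbaum, R. D. [1986] "Global continuation and asymptotic behaviour for periodic solutions of a differential-delay equation," *Ann. Mat. Pura Appl.* **145**, 33–128.

Mallet-Paret, J. & Nussbaum, R. D. [2013] "Tensor products, positive linear operators, and delay-differential equations," *J. Dyn. Diff. Eqs.* **25**, 843–905.

Mallet-Paret, J. & Sell, G. R. [1996a] "Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions," *J. Diff. Eqs.* **125**, 385–440.

Mallet-Paret, J. & Sell, G. R. [1996b] "The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay," *J. Diff. Eqs.* **125**, 441–489.

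Novičenko, V. & Pyragas, K. [2012] "Phase reduction of weakly perturbed limit cycle oscillations in time-delay systems," *Physica D* **241**, 1090–1098.

Suarez, M. J. & Schopf, P. S. [1988] "A delayed action oscillator for ENSO," *J. Atmos. Sci.* **45**, 3283–3287.

Yang, J. H., Sanjuán, M. A. F. & Liu, H. G. [2015] "Signal generation and enhancement in a delayed system," *Commun. Nonlin. Sci. Numer. Simul.* **22**, 1158–1168.
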